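\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ar}{\Rightarrow}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\iiff}{\quad\text{iff}\quad}
\DeclareMathOperator{\sh}{Sh}
\DeclareMathOperator{\interior}{int}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Topological Completeness by Henkin's Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A short, direct proof is given of the theorems of Awodey and
Butz that classical higher-order logic and intuitionistic
$\lambda$-logic are complete for sheaves on a topological space,
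including the definability of all continuous maps between types.  The
model is the family of term models over the space of saturated
theories.  An argument with fresh variables takes the place of the
covering theorem for topoi.
\end{abstract}

\section*{Introduction}

Henkin's method \cite{Hen} makes a model of a higher-order theory out
of its terms, at a well-known price: a function type is interpreted by
only some of the functions.  Awodey and Butz \cite{AB} discovered that
the price need not be paid if the model is allowed to vary
continuously over a topological space.  Types then denote sheaves, and
function types denote full exponentials.  In a \emph{classical} model
of this kind the type of formulas denotes the sheaf $1+1$.  Their main
result is the following.

\begin{theoremA}
Every theory $\T$ in classical higher-order logic has a classical
model, in the sheaves on some topological space, whose true sentences
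are exactly the theorems of $\T$, and in which all morphisms between
types are definable by formulas.
\end{theoremA}

A companion result concerns \emph{$\lambda$-logic}, which has function
types but no type of formulas, and whose rules are intuitionistic.

\begin{theoremB}
Every theory $\T$ in $\lambda$-logic has a model, in the sheaves on
some topological space, with the same two properties.
\end{theoremB}

The proof in \cite{AB}, which is the only one known to us, has four
stages.  One builds a syntactic topos or category from $\T$, embeds it
in a topos of sheaves, shows by Deligne's theorem that the latter has
enough points, and applies the theorem of Butz and Moerdijk \cite{BM}
that such a topos has a connected, locally connected cover by a space.
Most of the work lies in the last stage, which supplies both the
exponentials and the definability.

We shall need none of these stages.  We collect Henkin's term models
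into a single sheaf model and show directly that a continuous map
between its types, over any basic open set, is definable
(lemma~\ref{def}).  The reason is simple.  Locally the map is given by
terms containing some auxiliary variables, and we quantify these away.
Two local descriptions remain compatible if their auxiliary variables
are disjoint, and any two can be compared with a third whose auxiliary
variables are new.  So the descriptions combine into one formula.  It
follows that the function types were full exponentials all along.
Beyond the rules of logic, the proof uses only Zorn's lemma and the
basic description of sheaves as \'etale spaces.  It treats both
theorems together, for languages of any size.

The ingredients have a history.  Lemma~\ref{henkin} is the usual
saturation lemma of Henkin and Aczel \cite{Hen,Acz}.  Our space is
essentially the space of term models of Makkai and Reyes
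\cite[ch.~6]{MR}, in the form used by Forssell \cite{For}.  It differs
from the space described in the appendix of \cite{AB} chiefly in that
an element need not have infinitely many names.  The comparison with a
third set of variables is a syntactic counterpart of the connectedness
of spaces of enumerations, on which \cite{JM,BM} rest.  Elementary
treatments of such spaces of models are given in \cite{AF,For,Bre},
where maps that are \emph{equivariant} under isomorphisms of models are
shown to be definable; see e.g.\ \cite[corollary 1.5.6]{Bre}.  To
compute an exponential of sheaves one must also handle maps that are
only locally defined and are not assumed equivariant.  Our
contribution is the short proof of lemma~\ref{def}, which does so, and
the resulting route to theorems A and B.

One convention should be mentioned at the outset.  We count unique
choice among the rules for function types.  It is derivable in the
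formulation with power types, and it is tacitly used in \cite{AB} when
function types are primitive.  The appendix shows that both theorems
would then be false without it.

\section{Higher-order theories}\label{syntax}

\emph{Types} are generated from basic types by the operations
$Y\times Z$ and $Z^{Y}$.  \emph{Terms} are generated from variables and
constants by pairing, projections, application and
$\lambda$-abstraction.  In \emph{$\lambda$-logic}, \emph{formulas} are
obtained from equations and basic relations by
$\top,\bot,\wedge,\vee,\Ar$ and quantification over any type; we read
$\neg\varphi$ as $\varphi\Ar\bot$.  In \emph{higher-order logic} there
is a further type $2$, and the formulas are the terms of that type, so
that they may occur inside other terms.  A \emph{theory} $\T$ is a
signature together with a set of sentences, its axioms.  We fix an
infinite cardinal $\kappa$ at least as large as the signature and take
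$\kappa$ variables of each type.  There are then $\kappa$ formulas.

Since types may be empty, an entailment $\varphi\vdash_{\bx}\psi$
carries a \emph{context} $\bx$, a list of variables including those
free in $\varphi$ and $\psi$.  Entailment is generated by the axioms of
$\T$ and the following.
\begin{enumerate}
\item \emph{Elementary logic.}  The rules of many-sorted
intuitionistic predicate logic with equality.  Those for the
quantifiers read, for $y$ not free in $\chi$,
\[
\chi\vdash_{\bx,y}\psi\ \text{ iff }\ \chi\vdash_{\bx}\forall y.\psi,
\qquad
\psi\vdash_{\bx,y}\chi\ \text{ iff }\ \exists y.\psi\vdash_{\bx}\chi.
\]
\item \emph{Products.}  $\pi_i\langle t_1,t_2\rangle=t_i$ and
$\langle\pi_1t,\pi_2t\rangle=t$.
\item \emph{Functions.}  Conversion $(\lambda y.t)(a)=t[a/y]$,
extensionality $(\forall y.\,g(y)=h(y))\Ar g=h$, and unique choice
\[
(\forall y\,\exists!z.\,\theta(y,z))\Ar
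\exists g\,\forall y.\,\theta(y,g(y)),
\]
with the usual restrictions on variables.
\item \emph{For classical higher-order logic only.}
$(\varphi\Leftrightarrow\psi)\Ar\varphi=\psi$ and
$\forall r.\,r\vee\neg r$.
\end{enumerate}
Entailment in classical higher-order logic is written $\vdash^{c}$ in
the statement of theorem~A.  Elsewhere $\T$ is a fixed theory in either
logic, and $\vdash$ denotes its entailment relation.

\section{Semantics in sheaves}

We regard a sheaf on a space $X$ as an \'etale space over $X$, so that
morphisms in $\sh(X)$ are continuous maps over $X$ (see
\cite[ch.~II]{MM}).  Subsheaves are open subsets, products are fiber
products, and a morphism that is bijective on stalks is an isomorphism.
The stalk at $p$ of an exponential $F^{E}$ consists of the germs at $p$
of continuous maps $E|U\to F|U$ over open neighborhoods $U$ of $p$.

\subsection{Classical models}\label{cmodels}

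An \emph{interpretation} $M$ assigns sheaves to the basic types and
global sections to the constants.  Product and function types denote
products and exponentials.  A context $\bx$ denotes the product $\bx_M$
of its types, and a term $t:Z$ in that context denotes a morphism
$t_M\colon\bx_M\to Z_M$, application being evaluation and abstraction
being transposition.

For higher-order logic we follow \cite[\S2.2]{AB}.  In a
\emph{c-interpretation} one has $2_M=1+1$, the first summand being
``true'', and every $Z_M$ is required to be \emph{decidable}.  This
means that some morphism $Z_M\times Z_M\to1+1$ is true exactly on the
diagonal, and that morphism interprets equality.  The other logical
operations are interpreted through their usual definitions
(cf.~\cite{LS}), each of which is provably equal to what it defines:
\begin{align*}
\top&:\ (\lambda r.r)=(\lambda r.r), &
\varphi\wedge\psi&:\ \langle\varphi,\psi\rangle=\langle\top,\top\rangle,\\
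\forall y.\varphi&:\ (\lambda y.\varphi)=(\lambda y.\top), &
\varphi\Ar\psi&:\ (\varphi\wedge\psi)=\varphi,\\
\exists y.\varphi&:\ \forall r.\,(\forall y.\,\varphi\Ar r)\Ar r, &
\varphi\vee\psi&:\ \forall r.\,((\varphi\Ar r)\wedge(\psi\Ar r))\Ar r,\\
\bot&:\ \forall r.r.
\end{align*}
One writes $M\models^{c}\sigma$ if $\sigma_M$ is everywhere true, and
calls $M$ a \emph{c-model} if this holds for each axiom $\sigma$.

\subsection{The space of saturated theories}

For a set $\Sigma$ of formulas, let $V(\Sigma)$ be the set of variables
free in some member.  A term or formula is \emph{defined in} $\Sigma$
if its free variables lie in $V(\Sigma)$.  We write $\Sigma\vdash\psi$
if $\varphi_1\wedge\dots\wedge\varphi_n\vdash_{\bx}\psi$ for some
$\varphi_1,\dots,\varphi_n\in\Sigma$, $n\geq0$, and some context $\bx$
\emph{contained in} $V(\Sigma)$.  In particular $\psi$ is then defined
in $\Sigma$.  In all of this notation a single formula $\varphi$ stands
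for $\{\varphi\}$.  Thus conjoining $y=y$ to a formula has the effect
of adding $y$ to its context.

\begin{definition}
A \emph{point}, or saturated theory, is a set $p$ of formulas such that:
\begin{enumerate}
\item[(P1)] if $p\vdash\psi$, then $\psi\in p$;
\item[(P2)] $\bot\notin p$, and if $\psi\vee\psi'\in p$, then
$\psi\in p$ or $\psi'\in p$;
\item[(P3)] if $\exists y.\psi\in p$, then $\psi[w/y]\in p$ for some
variable $w\in V(p)$.
\end{enumerate}
The space $X_\T$ is the set of points, with basic open sets
$[\varphi]=\{p\mid\varphi\in p\}$.
\end{definition}

These sets form a base, since $[\top]=X_\T$ and
$[\varphi]\cap[\psi]=[\varphi\wedge\psi]$.  Given finitely many terms
defined in $p$, every neighborhood of $p$ contains a basic neighborhood
$[\chi]$ such that the terms are defined in $\chi$: just conjoin
equations $v=v$.  It is essential that a point need not use all the
variables.

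\begin{lemma}[Saturation]\label{henkin}
Let $\Delta$ be a set of formulas defined in $\varphi$, and $F$ a
finite set of variables disjoint from $V(\varphi)$.  If $\varphi$
entails no finite (possibly empty) disjunction of members of $\Delta$,
then some point $p\in[\varphi]$ has $p\cap\Delta=\emptyset$ and
$V(p)\cap F=\emptyset$.
\end{lemma}

\begin{proof}
Assign to the formulas $\varepsilon=\exists y.\psi$ distinct variables
$w_\varepsilon\notin F\cup V(\varphi)$, each of the same type as its
$y$, and let $\varepsilon^{*}$ be
$\psi[w_\varepsilon/y]\wedge w_\varepsilon=w_\varepsilon$.  Consider
the sets of formulas $\Sigma\ni\varphi$ such that:
\begin{enumerate}
\item[(a)] $\Sigma$ entails no finite disjunction of members of $\Delta$;
\item[(b)] each variable in $V(\Sigma)\setminus V(\varphi)$ is
$w_\varepsilon$ for some $\varepsilon$ with $\varepsilon^{*}\in\Sigma$.
\end{enumerate}
They include $\{\varphi\}$ and are closed under unions of nonempty
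chains, so there is a maximal one, $p$.  By (a) it contains neither
$\bot$ nor a member of $\Delta$, and by (b) it has no free variable in
$F$.

Adding to $p$ a formula defined in $p$ preserves (b).  Adding a
consequence of $p$ also preserves (a), whence (P1).  If
$\psi\vee\psi'\in p$, then adding one of $\psi,\psi'$ preserves (a), by
$\vee$-elimination, whence (P2).  Finally let
$\varepsilon=\exists y.\psi\in p$.  If $w_\varepsilon$ were not in
$V(p)$, the larger set $p\cup\{\varepsilon^{*}\}$ would satisfy (b),
and also (a) by $\exists$-elimination.  So $w_\varepsilon\in V(p)$, and
(b) gives $\varepsilon^{*}\in p$, whence (P3).
\end{proof}

Taking $\Delta=\{\psi\}$ we obtain, for $\psi$ defined in $\varphi$,
\begin{equation}\label{order}
[\varphi]\subseteq[\psi]\iiff\varphi\vdash\psi.
\end{equation}

\subsection{The sheaves of terms}

At a point $p$, identify terms $a,b:Z$ defined in $p$ when
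$(a=b)\in p$, and write $a_p$ for the class of $a$.  Let $Z_M$ be the
disjoint union, over all points, of these sets of classes.  Each term
$a$ gives a section $p\mapsto a_p$ over $[a=a]$, and the sections of
$a$ and $b$ agree exactly on the open set $[a=b]$.  Hence the images of
open sets under these sections form a base for a topology making $Z_M$
\'etale over $X_\T$.  A fiberwise map $f$ between such spaces, over an
open subset of $X_\T$, is continuous just when $f(a_p)=b_p$ implies
$f(a_q)=b_q$ for all $q$ near $p$.

The elements of a fiber product $\bx_M$ of these spaces have the form
$\ba_p$, with $\ba$ a list of terms defined in $p$.  So a term
$t(\bx):Z$ and a formula $\varphi(\bx)$ determine a continuous map and
an open set,
\[
\widehat{t}\colon\bx_M\to Z_M,\quad \ba_p\mapsto t(\ba)_p,
\qquad\qquad
\abs{\varphi}=\{\ba_p\mid\varphi(\ba)\in p\}\subseteq\bx_M.
\]
Both are well defined by (P1) and the rules for equality.

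\section{Topological completeness}

The following lemma is the main step for both theorems.

\begin{lemma}[Definability]\label{def}
Let $f\colon Y_M|[\varphi]\to Z_M|[\varphi]$ be a continuous map over
$[\varphi]$.  There is a formula $\theta(y,z)$, with
$y,z\notin V(\varphi)$ and all other free variables in $V(\varphi)$,
such that $\varphi\vdash\forall y\,\exists!z.\,\theta(y,z)$ and
\[
f(a_p)=b_p\iiff\theta(a,b)\in p
\]
for all $p\in[\varphi]$ and all terms $a:Y$, $b:Z$ defined in $p$.
\end{lemma}

\begin{proof}
A \emph{chart} $c=(\psi,a,b)$ consists of a formula $\psi$ with
$\psi\vdash\varphi$ and terms $a,b$ defined in $\psi$, such that
$f(a_q)=b_q$ for all $q\in[\psi]$.  Its \emph{parameters} are the
variables $\bw$ in $V(\psi)\setminus V(\varphi)$.  With new variables
$y,z$, put
\[
\rho_c(y,z)\ :=\ \exists\bw.\,(\psi\wedge y=a\wedge z=b).
\]
As usual, the bound variables $\bw$ are renamed when necessary in
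substituting for $y$ and $z$.  Note that $\rho_c(y,z)\vdash\varphi$ and
$\psi\vdash\rho_c(a,b)$.  If $f(a_p)=b_p$, then by continuity there is
a chart $(\psi,a,b)$ with $\psi\in p$.  Therefore:
\begin{equation}\label{chart}
\parbox{0.8\textwidth}{if $f(a_p)=b_p$, then $\rho_c(a,b)\in p$ for
some chart $c$ whose parameters lie in $V(p)$.}
\end{equation}

\emph{Step 1.  For each finite set $F$ of variables disjoint from
$V(\varphi)$, there is a finite disjunction $\theta_F$ of formulas
$\rho_c$, where the charts $c$ have no parameter in $F$, such that
$\varphi\vdash\forall y\,\exists z.\,\theta_F(y,z)$.}

Take $y\notin F\cup V(\varphi)$, and let $\Delta$ consist of the
formulas $\exists z.\rho_c(y,z)$ for all charts $c$ with no parameter
in $F$.  By \eqref{chart} with $a=y$, every point
$p\in[\varphi\wedge y=y]$ with $V(p)\cap F=\emptyset$ meets $\Delta$.
By lemma~\ref{henkin}, $\varphi\wedge y=y$ entails a finite disjunction
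of members of $\Delta$, as required.

\smallskip
\emph{Step 2.  For any two charts $c=(\psi,a,b)$ and
$c'=(\psi',a',b')$,}
\[
\rho_c(y,z)\wedge\rho_{c'}(y,z')\ \vdash\ z=z'.
\]

Since $f$ is a function,
$[\psi\wedge\psi'\wedge a=a']\subseteq[b=b']$.  Taking $y,z,z'$ new, we
get from \eqref{order} that
\[
(\psi\wedge y=a\wedge z=b)\wedge(\psi'\wedge y=a'\wedge z'=b')
\ \vdash\ z=z'.
\]
If $c$ and $c'$ have no parameter in common, we may quantify the two
lists of parameters separately, and the claim follows.  In general, let
$F$ consist of the parameters of both charts, and argue within $\T$.
Assume $\rho_c(y,z)$ and $\rho_{c'}(y,z')$.  Then $\varphi$ holds, so
by step~1 there is a $z''$ satisfying one of the disjuncts
$\rho_d(y,z'')$ of $\theta_F$.  As $d$ shares no parameter with $c$ or
with $c'$, the case already treated gives $z=z''=z'$.

\smallskip
Now let $\theta=\theta_\emptyset$.  The two steps give
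$\varphi\vdash\forall y\,\exists!z.\,\theta(y,z)$.  Let $p\in[\varphi]$
and let $a$ be defined in $p$.  By (P3), $\theta(a,b)\in p$ for some
$b$ defined in $p$.  By \eqref{chart} and step~2, every such $b$ has
$b_p=f(a_p)$.  Since the condition $\theta(a,b)\in p$ depends only on
$b_p$, this proves the equivalence.
\end{proof}

\begin{lemma}\label{exp}
Pairing and application induce isomorphisms
\[
Y_M\times Z_M\cong(Y\times Z)_M,\qquad (Z^{Y})_M\cong(Z_M)^{Y_M}.
\]
Under these, $t\mapsto\widehat{t}$ takes pairing, projections,
application and abstraction to the corresponding operations in
$\sh(X_\T)$.
\end{lemma}

\begin{proof}
The first map is bijective on stalks by the product rules.  The second
is the transpose of $(g_q,a_q)\mapsto g(a)_q$.  It sends $g_p$ to the
germ at $p$ of the map $a_q\mapsto g(a)_q$, and we check that it too is
bijective on stalks.

Suppose $g_p$ and $h_p$ give the same germ.  Choose $\chi\in p$ in
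which $g,h$ are defined, such that they give the same map over
$[\chi]$.  For a new variable $y$ we have
$[\chi\wedge y=y]\subseteq[g(y)=h(y)]$.  So
$\chi\vdash\forall y.\,g(y)=h(y)$ by \eqref{order}, and $g_p=h_p$ by
extensionality.

Any germ at $p$ is represented by a map $f$ over some $[\varphi]\ni p$.
Take $\theta$ from lemma~\ref{def}.  By unique choice and (P3), there
is a variable $g$ such that $p$ contains
\[
\chi\ :=\ \varphi\wedge g=g\wedge\forall y.\,\theta(y,g(y)).
\]
For $q\in[\chi]$ and $a$ defined in $q$ we have $\theta(a,g(a))\in q$,
that is, $f(a_q)=g(a)_q$.  So $g_p$ gives the germ of $f$.

The last assertion holds by construction for pairing, projections and
application.  For abstraction, the conversion
$(\lambda y.t(\ba,y))(b)=t(\ba,b)$ says that $\widehat{\lambda y.t}$ is
the transpose of $\widehat{t}$.
\end{proof}

\begin{theoremA}
Every higher-order theory $\T$ has a c-model $M$ in $\sh(X_\T)$ with
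the following properties.
\begin{enumerate}
\item[(i)] A sentence $\sigma$ satisfies $M\models^{c}\sigma$ exactly
when $\T\vdash^{c}\sigma$.
\item[(ii)] For all types $Y,Z$, the graph of each continuous map
$f\colon Y_M\to Z_M$ over $X_\T$ is the subsheaf
$\{\langle y,z\rangle\mid\theta(y,z)\}_M$ of $Y_M\times Z_M$, for some
formula $\theta(y,z)$.
\end{enumerate}
\end{theoremA}

\begin{proof}
Let the formula $\varphi$ be defined in $p$.  By excluded middle and
(P2), $p$ contains exactly one of $\varphi$ and $\neg\varphi$, and
these are provably equivalent to $\varphi=\top$ and $\varphi=\bot$
respectively.  So $2_M$ is the disjoint union of the global sections
$\widehat{\top}$ and $\widehat{\bot}$; that is, $2_M=1+1$.  Moreover,
for any formula $\varphi(\bx)$ the map $\widehat{\varphi}$ is true
exactly on $\abs{\varphi}$.  For the formula $z=z'$ this set is the
diagonal of $Z_M$.  Hence $Z_M$ is decidable, and $\widehat{z=z'}$ is
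the morphism required to interpret equality.

Interpret each constant $k$ by $\widehat{k}$.  By lemma~\ref{exp} we
obtain a c-interpretation $M$, and by induction $t_M=\widehat{t}$ for
every term $t$ whose only logical operation is equality.  The same then
holds for all terms, since expanding the definitions of
\S\ref{cmodels} replaces $t$ by a provably equal term and so leaves
$\widehat{t}$ unchanged.

Thus $M\models^{c}\sigma$ just when $[\sigma]=[\top]$, which by
\eqref{order} means that $\sigma$ is provable.  This gives (i), and
shows that $M$ is a c-model.  For (ii), lemma~\ref{def} with
$\varphi=\top$ gives $\mathrm{graph}(f)=\abs{\theta}$, which is the
subsheaf on which $\theta_M$ is true.
\end{proof}

\section{$\lambda$-logic}

In $\lambda$-logic a formula $\varphi(\bx)$ denotes an open set
$\varphi_M\subseteq\bx_M$, according to the ordinary first-order
semantics of sheaves.  Basic relations denote chosen open sets,
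equality denotes the diagonal, and atomic formulas denote the preimages
of these under their terms.  The operations $\top,\bot,\wedge,\vee$ are
the set-theoretic ones.  With $\pi\colon\bx_M\times Y_M\to\bx_M$ the
projection,
\begin{align*}
(\exists y.\varphi)_M&=\pi(\varphi_M),\\
(\varphi\Ar\psi)_M&=\interior\{e\mid e\notin\varphi_M\text{ or }e\in\psi_M\},\\
(\forall y.\varphi)_M&=\interior\{e\mid\pi^{-1}(e)\subseteq\varphi_M\}.
\end{align*}
For a sentence, $M\models\sigma$ means that $\sigma_M$ is the whole
base space.

\begin{theoremB}
Every $\lambda$-theory $\T$ has a model $M$ in $\sh(X_\T)$ with the
following properties.
\begin{enumerate}
\item[(i)] A sentence $\sigma$ satisfies $M\models\sigma$ exactly when
$\T\vdash\sigma$.
\item[(ii)] For all types $Y,Z$, the graph of each continuous map
$f\colon Y_M\to Z_M$ over $X_\T$ is $\theta_M$ for some formula
$\theta(y,z)$ of $\lambda$-logic.
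\end{enumerate}
\end{theoremB}

\begin{proof}
Interpret each constant $k$ by $\widehat{k}$ and each basic relation
$R$ by $\abs{R(\bx)}$.  By lemma~\ref{exp} this is an interpretation,
and $t_M=\widehat{t}$ for all terms.  We show by induction that
$\varphi_M=\abs{\varphi}$.  The atomic case is immediate, and the cases
of $\top,\bot,\wedge,\vee,\exists$ follow directly from (P1)--(P3).

The sets $\abs{\varphi\Ar\psi}$ and $\abs{\forall y.\varphi}$ are open,
and by (P1) and the induction hypothesis they lie in the respective
sets in braces above, hence in their interiors.  Conversely, let
$\ba_p$ lie in one of these interiors.  Choose $\chi\in p$ in which
$\ba$ is defined, such that $\ba_q$ lies in that interior for all
$q\in[\chi]$.  In the two cases we have respectively, with $y$ new,
\[
[\chi\wedge\varphi(\ba)]\subseteq[\psi(\ba)],\qquad\qquad
[\chi\wedge y=y]\subseteq[\varphi(\ba,y)].
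\]
By \eqref{order}, $\chi$ entails $\varphi(\ba)\Ar\psi(\ba)$,
respectively $\forall y.\varphi(\ba,y)$, so this formula belongs to
$p$.  This completes the induction.

In particular $\sigma_M=[\sigma]$ for each sentence, so (i) follows
from \eqref{order}, and $M$ is a model.  Part (ii) is lemma~\ref{def}
with $\varphi=\top$.
\end{proof}

\begin{remark}
Classical $\lambda$-logic is covered by putting the instances of
excluded middle among the axioms of $\T$.  Also, the verification that
the sets $\abs{\varphi}$ obey the first-order clauses applies unchanged
to higher-order formulas.  So in the c-model of theorem~A the
connectives and quantifiers have their ordinary meaning in $\sh(X_\T)$
as well.
\end{remark}

\section*{Appendix: Unique choice}

This appendix is not used in the proofs.  It explains why the calculus
of \S\ref{syntax} is the one to which the theorems of \cite{AB} refer.

Unique choice is absent from the list of rules in \cite[\S1]{AB}.  But
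it holds in every topos, so it is presupposed in
\cite[proposition~2(i)]{AB}, which identifies provability with truth in
a topos model.  In the formulation of \cite[remark~1]{AB} and
\cite{LS}, whose only exponential types are the power types $2^{Y}$, it
is a theorem.  Indeed, assume $\forall y\,\exists!z.\,\theta(y,z)$ with
$z:2$, and let $g=\lambda y.\theta(y,\top)$.  If $\theta(y,z)$, then
$g(y)$ is equivalent to $z=\top$ and so to $z$, whence $g(y)=z$.  Our
proof uses no exponential types other than those in the language, so it
gives theorem~A for that formulation with no added axiom.

With all function types primitive, the rule cannot be omitted.  The
independence of description principles goes back to Andrews \cite{And};
the following example uses the standard method of logical relations.
Take one basic type $B$ and no axioms, and let $\sigma$ be
\[
\forall u,v{:}B\ \exists g{:}B^{2}.\ g(\top)=u\wedge g(\bot)=v.
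\]
This holds in every c-model, since $(B_M)^{1+1}\cong B_M\times B_M$.
Now interpret types by sets with an equivalence relation.  Let $B$ be
$\{0,1\}$ with the identity relation, and let $2$ be the two truth
values with all pairs related.  Form products componentwise, and let
$Z^{Y}$ be the set of relation-preserving functions, related pointwise.
Give equality and the logical operations their two-valued meanings.  By
induction, every term denotes a relation-preserving function of its
free variables; for terms of type $2$ this is automatic.  So all
abstractions exist, and all the rules other than unique choice are
sound.  But $B^{2}$ contains only constant functions, so $\sigma$
fails.  Thus $\sigma$ is unprovable without unique choice, and
theorem~A(i) would be false.

For theorem~B, regard $2$ as a basic type with two constants in place
of $\top,\bot$, and add axioms saying that they are distinct and
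exhaust the type.  Every sheaf model interprets this type by $1+1$, and
the same example applies.

\end{document}
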